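\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of gradient estimates for two coefficients]
{A short proof of the gradient estimates for generalized double phase problems with two modulating coefficients}
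\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local Calder\'on-Zygmund estimate of Oh and Pandey for equations with energy density $a(x)G(|z|)+b(x)H(|z|)$, including the borderline case of the gap condition. The solution is compared once, with the solution of the equation frozen at a minimum point of $b$. The comparison is carried out with a logarithmic cut-off and Hardy's inequality. No fractional differentiability, Gehring's lemma or separation of phases is needed. The estimate obtained holds on every ball, with a constant that does not involve the Orlicz norm of the datum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Calder\'on-Zygmund theory asks whether the gradient of a solution is as integrable as the datum. For double phase equations, whose growth changes from point to point, the known proofs rest on a good deal of preliminary regularity theory. The purpose of this article is to show that almost all of it can be avoided.

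The model equation, posed in a bounded domain $\Omega\subset\R^n$ with $n\ge2$, is
\begin{multline}\label{model}
\dv\Big(\big[a(x)G'(|Du|)+b(x)H'(|Du|)\big]\frac{Du}{|Du|}\Big)\\
=\dv\Big(\big[a(x)G'(|F|)+b(x)H'(|F|)\big]\frac{F}{|F|}\Big).
\end{multline}
Here $G$ and $H$ belong to the class $\N$ of Definition~\ref{def:young}. For some $\alpha,\beta\in(0,1]$ and $\mu>0$, the coefficients satisfy
\begin{equation}\label{coeff}
0\le a\in C^{0,\alpha}(\Omega),\qquad 0\le b\in C^{0,\beta}(\Omega),\qquad a+b\ge\mu .
\end{equation}
The two growth functions are related by
\begin{equation}\label{gap}
G\prec H,\qquad
\kappa:=\sup_{t>0}\frac{H(t)}{G(t)+G(t)^{1+\gamma/n}}<\infty,\qquad
\gamma:=\min\{\alpha,\beta\},
\end{equation}
where $G\prec H$ means that $H\circ G^{-1}$ is a Young function. Writing
\[
\Psi(x,z):=a(x)G(|z|)+b(x)H(|z|),
\]
we want to prove that, for all $\Theta\in\N$,
\begin{equation}\label{CZ}
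\Psi(x,F)\in L^\Theta_{\loc}(\Omega)\quad\Longrightarrow\quad\Psi(x,Du)\in L^\Theta_{\loc}(\Omega).
\end{equation}

Energies of this kind go back to Zhikov \cite{Zh}. For $G(t)=t^p$ and $H(t)=t^q$ with $p<q$, the finiteness of $\kappa$ means $q/p\le1+\gamma/n$. Results of the form \eqref{CZ} have been obtained in the following settings.
\begin{enumerate}
\item Power growth with $a\equiv1$: Colombo and Mingione \cite{CM} under the strict inequality, and De Filippis and Mingione \cite{DM} in the case of equality.
\item Orlicz growth with $a\equiv1$: Baasandorj, Byun and Oh \cite{BBO}. Matrix weights were added by Byun and Kim \cite{BK}.
\item Power growth with two coefficients, under the strict inequality: Kim and Oh \cite{KO}.
\item The general case \eqref{coeff}--\eqref{gap}: Oh and Pandey \cite{OP}.
\end{enumerate}
The proof in \cite{OP} develops the scheme of \cite{CM,DM,BBO}. It uses Gehring's lemma in the interior and at the boundary, fractional differentiability for regularized problems, a conditional reverse H\"older inequality, and three successive comparison problems, the last of which is treated separately in two phases.

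A second route is due to H\"ast\"o and Ok \cite{HO1,HO2}. H\"ast\"o, Lee and Ok \cite{HLO} used it to prove $L^s$ estimates under a vanishing mean oscillation condition. This route is the closest to ours, since it compares with an autonomous equation and does not distinguish phases. There, the autonomous equation is built by modifying the nonlinearity for large gradients. The comparison relies on higher integrability of $Du$ and on Calder\'on-Zygmund estimates up to the boundary for the modified equation.

Both routes have to deal with the same obstacle. If $v$ solves a frozen equation in a ball $B$ and equals $u$ on $\partial B$, then $\Psi(x,Dv)$ need not be integrable near $\partial B$, so $u-v$ is not an admissible test function. We test instead with $\eta(u-v)$, where $\eta$ has compact support in $B$ and
\[
|D\eta|\le\frac{\ve}{\dist(\cdot,\partial B)} .
\]
By Hardy's inequality, the cut-off costs only a multiple of $\ve$ times the energy. On the support of $\eta$ the function $v$ is Lipschitz, and the error of freezing is small as soon as the total energy in $B$ is small, also in the borderline case. For the balls that matter in the exit time argument, this smallness follows by summing Caccioppoli's inequality over dyadic annuli. The only regularity theorem we quote is Lieberman's interior Lipschitz estimate for autonomous equations \cite{Li}, which is also used in \cite{OP}.

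The individual tools are known, and our contribution is the way they are combined in Sections~\ref{sec:comp} and~\ref{sec:proof}. Section~\ref{sec:max} is a special case of the theory of the maximal operator due to Diening \cite{Di} and H\"ast\"o \cite{Ha}, see also \cite{HH}; we include the proofs. The pointwise Hardy inequality is due to Haj\l asz \cite{Haj} and to Kinnunen and Martio \cite{KM}. Logarithmic cut-offs are classical, and comparisons localized by an ordinary cut-off appear for instance in \cite{BW}. The summation over annuli is a form of Widman's hole filling \cite{Wi}. The last section follows the exit time method of Acerbi and Mingione \cite{AM}. It treats the datum through its maximal function, in the spirit of \cite{CP,BW}, and uses a distance weight familiar from proofs of Gehring's lemma \cite[Chapter~6]{Gi}.

Section~\ref{sec:main} contains the statement of the theorem, and Section~\ref{sec:prelim} the background. Section~\ref{sec:max} identifies the admissible test functions. The energy and comparison estimates are proved in Section~\ref{sec:comp}, and the theorem in Section~\ref{sec:proof}.

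\section{Main results}\label{sec:main}

\noindent As in \cite{OP}, we treat the more general equation
\begin{equation}\label{eq}
-\dv\A(x,Du)=-\dv\B(x,F)\qquad\text{in }\Omega .
\end{equation}
We assume that $\A(x,\cdot)\in C^1(\R^n\setminus\{0\};\R^n)$, that $\B(\cdot,F(\cdot))$ is measurable, and that for some $0<\nu\le L$,
\begin{equation}\label{structure}
\left\{
\begin{aligned}
&|\A(x,z)|+|D_z\A(x,z)||z|\le L\frac{\Psi(x,z)}{|z|},\qquad
|\B(x,z)|\le L\frac{\Psi(x,z)}{|z|},\\
&\langle D_z\A(x,z)\xi,\xi\rangle\ge\nu\frac{\Psi(x,z)}{|z|^2}|\xi|^2,\\
&|\A(x,z)-\A(y,z)|\le L\frac{|a(x)-a(y)|G(|z|)+|b(x)-b(y)|H(|z|)}{|z|}
\end{aligned}
\right.
\end{equation}
for all $x,y\in\Omega$, $z\ne0$ and $\xi\in\R^n$. At $z=0$, the fields $\A$ and $\B$ and the quotient $\Psi(x,z)/|z|$ are taken to be zero. The fields $\A(x,z)=\tilde\A(a(x),b(x),z)$ of \cite{OP} satisfy \eqref{structure}.

We allow the second argument of $\Psi$ to be a number, and put
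\[
\Psi_1:=\Psi+1,\qquad E:=\int_\Omega\Psi_1(x,Du)\,dx,\qquad \mu_0:=H(G^{-1}(1)),
\]
\[
\data:=\big(n,\kappa,s(G),s(H),\nu,L,\alpha,\beta,\mu,\mu_0,\|a\|_{C^{0,\alpha}},\|b\|_{C^{0,\beta}},E\big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{coeff}, \eqref{gap} and \eqref{structure}. Let $u\in W^{1,1}(\Omega)$ solve \eqref{eq} in the sense of distributions, with $\Psi(x,Du),\Psi(x,F)\in L^1(\Omega)$. Then \eqref{CZ} holds for every $\Theta\in\N$. Moreover, there is $c\equiv c(\data,s(\Theta))$ such that
\begin{multline}\label{main-est}
\fint_{B_{R/2}}\Theta\big(\Psi(x,Du)\big)\,dx
\le c\,\Theta\Big(\fint_{B_R}\Psi(x,Du)\,dx\Big)\\
+c\fint_{B_R}\Theta\big(\Psi(x,F)\big)\,dx+c\,\Theta(1)
\end{multline}
for every ball $B_R\subset\Omega$.
\end{theorem}

This is \cite[Theorem~2.3]{OP}, with two improvements. The radius $R$ is not required to be small, and $c$ depends neither on the distance to $\partial\Omega$ nor on the integral of $\Theta(\Psi(x,F))$. The proof also works unchanged if $\gamma$ is replaced by $\beta$ in \eqref{gap}, which is a weaker assumption when $\alpha<\beta$.

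\begin{remark}
The normalizing constants $\mu_0$ and $\Theta(1)$ are not displayed in the statement in \cite{OP}. They enter the proof given there, through \cite[Lemma~3.11]{OP} and through the passage from $\Psi_1$ to $\Psi$, and neither can be dispensed with.

To see this, let $\theta,k,\tau\in(0,1]$ and $q=2+2/n$, and take
\[
\Omega=B_1(0),\quad F=0,\quad G(t)=t^2,\quad H(t)=\theta t^q,\quad a=x_1^2+\tau^2,\quad b=1 .
\]
Then $u=kU(x_1)$ solves \eqref{model} if $U'>0$ is defined by
$2aU'+q\theta k^{q-2}(U')^{q-1}=2\sqrt\tau$. We have $\mu_0=\theta$ and $\kappa\le1$, and the other entries of $\data$ are controlled uniformly. As $\theta k^{q-2}\to0$, the function $k^{-2}\Psi(x,Du)$ converges uniformly to $\tau/(x_1^2+\tau^2)$. As $\tau\to0$, this limit is bounded in $L^1(\Omega)$ and unbounded in $L^2$ of every ball about the origin. Now take $\Theta(t)=k^{-4}t^2$. The choice $k=1$, $\theta\to0$ shows that $\mu_0$ is needed, and the choice $\theta=1$, $k\to0$ shows that $\Theta(1)$ is needed.
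\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
For a ball $B$, we denote by $tB$ the concentric ball with $t$ times the radius. The average of $w$ over $S$ is written $(w)_S$ or $\fint_Sw\,dx$, and
\[
Mh(x):=\sup_{r>0}\fint_{B_r(x)}|h|\,d\xi
\]
is the centered maximal function. Unless stated otherwise, $c\ge1$ depends only on $\data$ and may change from line to line.

\subsection{Young functions}

\begin{definition}\label{def:young}
A Young function is an increasing convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ such that $\Phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. It belongs to $\N$ if $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ and, for some $s(\Phi)\ge1$,
\[
\frac1{s(\Phi)}\le\frac{t\Phi''(t)}{\Phi'(t)}\le s(\Phi)\qquad\text{for all }t>0 .
\]
\end{definition}

Let $\Phi\in\N$, $s=s(\Phi)$ and $p=1+1/s$. Integrating the defining inequality shows that $\Phi(t)/t^p$ is nondecreasing and that, for $k\ge1$,
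\begin{equation}\label{doubling}
\Phi'(kt)\le k^s\Phi'(t),\quad \Phi(kt)\le k^{1+s}\Phi(t),\quad \Phi(t)\le t\Phi'(t)\le(1+s)\Phi(t).
\end{equation}
For $0<\ve\le1$ we have Young's inequality in the form
\begin{equation}\label{young}
\frac{\Phi(t)}{t}\,\tau\le\min\big\{\ve\Phi(t)+\ve^{-s}\Phi(\tau),\ \ve\Phi(\tau)+\ve^{-s}\Phi(t)\big\}.
\end{equation}
(Distinguish whether $\tau\le\ve t$ for the first bound, and whether $\tau\le\ve^{-s}t$ for the second.)

Let $\psi=\Phi^{1/p}$, and let $h\ge0$ have average $2t>0$ on a ball $B$. Since $\psi(\tau)/\tau$ is nondecreasing, $h\le t+t\psi(h)/\psi(t)$. Averaging gives $\psi(t)\le(\psi(h))_B$, and so
\begin{equation}\label{jensen}
\Phi\Big(\fint_Bh\,dx\Big)^{1/p}\le c(s)\fint_B\Phi(h)^{1/p}\,dx .
\end{equation}
As $M$ is bounded on $L^p(\R^n)$, it follows that
\begin{equation}\label{orlicz-max}
\int_{\R^n}\Phi(Mh)\,dx\le c(n,s)\int_{\R^n}\Phi(|h|)\,dx .
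\end{equation}

From now on $s:=\max\{s(G),s(H)\}$ and $p:=1+1/s$. Each $\Psi(x,\cdot)$ belongs to $\N$ with index $s$, so the above applies to it. Integrating the ellipticity condition along segments gives
\begin{equation}\label{monotone}
\langle\A(x,z_1)-\A(x,z_2),z_1-z_2\rangle\ge0,\qquad
\langle\A(x,z),z\rangle\ge\frac\nu s\,\Psi(x,z).
\end{equation}
The quantitative content of \eqref{coeff} and \eqref{gap} is used only in the next lemma.

\begin{lemma}
Let $x,y\in\Omega$ and $t\ge0$. Then
\begin{gather}
G(t)\le c\,\Psi_1(x,t),\label{lower}\\
\Psi(y,t)\le c\,\Psi_1(x,t)\qquad\text{if }b(y)\le b(x).\label{minb}
\end{gather}
If $|x-y|\le2\rho$ and $z\in\R^n$, then, with $\omega(t):=c\,(t^{\alpha/n}+t^{\beta/n})$,
\begin{equation}\label{osc}
|\Psi(x,z)-\Psi(y,z)|+|z||\A(x,z)-\A(y,z)|\le\omega\big(\rho^n[1+G(|z|)]\big)\,G(|z|).
\end{equation}
\end{lemma}

\begin{proof}
If $G(t)\le1$, then \eqref{lower} is trivial. Otherwise the convexity of $H\circ G^{-1}$ gives $H(t)\ge\mu_0G(t)$, whence $\Psi(x,t)\ge\mu\min\{1,\mu_0\}G(t)$. If $b(y)\le b(x)$, then $\Psi(y,t)\le\|a\|_{L^\infty}G(t)+\Psi(x,t)$, and \eqref{minb} follows. Finally, $H\le2\kappa(G+G^{1+\beta/n})$, so the left-hand side of \eqref{osc} is at most
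$c\,[\rho^\alpha+\rho^\beta+\rho^\beta G(|z|)^{\beta/n}]\,G(|z|)$.
\end{proof}

\subsection{Pointwise Poincar\'e and Hardy inequalities}
Let $C$ be a bounded convex open set, let $S\subset C$ have positive measure, and let $w\in W^{1,1}(C)$. By \cite[Lemma~7.16]{GT}, for a.e.\ $x\in C$,
\begin{equation}\label{riesz}
\begin{aligned}
|w(x)-(w)_S|&\le\frac{(\diam C)^n}{n|S|}\int_C\frac{|Dw(\xi)|}{|x-\xi|^{n-1}}\,d\xi\\
&\le c(n)\frac{(\diam C)^{n+1}}{|S|}\,M(|Dw|\chi_C)(x).
\end{aligned}
\end{equation}
The second inequality follows by splitting the integral into dyadic annuli about $x$.

\begin{lemma}
If $B$ is a ball and $w\in W^{1,1}_0(B)$, then
\begin{equation}\label{hardy}
|w|\le c(n)\dist(\cdot,\partial B)\,M(|Dw|\chi_B)\qquad\text{a.e.\ in }B .
\end{equation}
If $U=B_{2r}\setminus\overline{B_r}$ and $w\in W^{1,1}(U)$, then
\begin{equation}\label{poincare}
|w-(w)_U|\le c(n)\,r\,M(|Dw|\chi_U)\qquad\text{a.e.\ in }U .
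\end{equation}
\end{lemma}

\begin{proof}
In each case we apply \eqref{riesz} to countably many sets $C$. For \eqref{hardy}, extend $w$ by zero and put $d=\dist(x,\partial B)$. Take a ball $C$ with rational center and radius such that $B_{2d}(x)\subset C\subset B_{3d}(x)$, and let $S=C\setminus B$. Then $|S|\ge d^n/c(n)$, and $w=0$ on $S$.

For \eqref{poincare}, let the center be the origin. Take $S=C=\{x\in B_{2r}:\langle x,e\rangle>r\}$, with $e$ in a countable dense set of unit vectors. The union of these congruent caps is $U$. Since $n\ge2$, the annulus is connected, and its ordinary Poincar\'e inequality gives
$|(w)_C-(w)_U|\le c(n)\,r\,(|Dw|)_U\le c(n)\,r\,M(|Dw|\chi_U)(x)$ for all $x\in U$.
\end{proof}

\subsection{Autonomous equations}
The following is Lieberman's estimate \cite{Li}; see Lemma~5.1 there, and also \cite{Ba}.

\begin{lemma}\label{lem:lip}
Let $\Phi\in\N$, and let $\A_0\in C(\R^n;\R^n)\cap C^1(\R^n\setminus\{0\};\R^n)$ satisfy
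\[
|\A_0(z)|+|D\A_0(z)||z|\le L\frac{\Phi(|z|)}{|z|},\qquad
\langle D\A_0(z)\xi,\xi\rangle\ge\nu\frac{\Phi(|z|)}{|z|^2}|\xi|^2 .
\]
Then every weak solution $v\in W^{1,\Phi}(B_r)$ of $\dv\A_0(Dv)=0$ satisfies
\[
\sup_{B_{r/2}}\Phi(|Dv|)\le c(n,\nu,L,s(\Phi))\fint_{B_r}\Phi(|Dv|)\,dx .
\]
\end{lemma}

\section{Maximal inequality and admissible test functions}\label{sec:max}

\noindent In the rest of the paper, $u$ and $F$ are as in Theorem~\ref{thm:main}. We first extend \eqref{orlicz-max} to $\Psi$.

\begin{lemma}\label{lem:max}
Let $B\Subset\Omega$ be a ball. Let $h\ge0$ vanish outside $B$ and satisfy $\int_B\Psi_1(x,h)\,dx\le E_0<\infty$. Then
\[
\int_B\Psi(x,Mh)\,dx\le c(\data,E_0)\int_B\Psi_1(x,h)\,dx .
\]
In particular, the constant depends only on $\data$ if $h\le|Du|$ in $B$.
\end{lemma}

\begin{proof}
In this proof $c$ may depend on $E_0$. Fix $x\in B$ and $r\le\diam B$; larger radii do not affect $Mh(x)$. Put $t=(h)_{B_r(x)}$, and let $y$ minimize $b$ on the closure of $B\cap B_r(x)$. By Jensen's inequality and \eqref{lower},
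\[
r^n[1+G(t)]\le c|B|+c\int_BG(h)\,d\xi\le c .
\]
Hence \eqref{osc} and \eqref{lower} give $\Psi(x,t)\le c\,\Psi_1(y,t)$. Using \eqref{jensen} for $\Psi(y,\cdot)$ and then \eqref{minb}, we get
\[
\Psi(x,t)^{1/p}\le c+c\fint_{B_r(x)}\Psi(y,h(\xi))^{1/p}\,d\xi
\le c+c\,M\big(\chi_B\Psi_1(\cdot,h)^{1/p}\big)(x).
\]
Take the supremum over $r$ and use the boundedness of $M$ on $L^p$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\varphi\in W^{1,1}(\Omega)$ have compact support in a ball $B\Subset\Omega$, and let $\Psi(x,D\varphi)\in L^1(B)$. Then
\[
\int_B\langle\A(x,Du)-\B(x,F),D\varphi\rangle\,dx=0 .
\]
\end{lemma}

\begin{proof}
The identity holds for the mollifications $\varphi_j\in C_0^\infty(B)$ of $\varphi$. They satisfy $D\varphi_j\to D\varphi$ a.e.\ and $|D\varphi_j|\le c(n)M(|D\varphi|)$. By \eqref{young}, the integrands are dominated by a multiple of $\Psi(x,Du)+\Psi(x,F)+\Psi(x,M(|D\varphi|))$, which is integrable on $B$ by Lemma~\ref{lem:max}.
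\end{proof}

\section{Energy and comparison estimates}\label{sec:comp}

\noindent The first estimate says that the energy of $u$ can concentrate only where that of $F$ does.

\begin{lemma}\label{lem:energy}
There is $c_*\equiv c_*(\data)$ such that, for every integer $N\ge1$ and every ball $B$ with $2^NB\Subset\Omega$,
\[
\int_B\Psi(x,Du)\,dx\le\frac{c_*E}{N}+c_*\int_{2^NB}\Psi_1(x,F)\,dx .
\]
\end{lemma}

\begin{proof}
Let $B_r=2^jB$ with $0\le j<N$, and put $U=B_{2r}\setminus\overline{B_r}$ and $m=M(|Du|\chi_U)$. Choose $\eta\in C_0^\infty(B_{2r})$ with $\chi_{B_r}\le\eta\le1$ and $|D\eta|\le2/r$. By \eqref{poincare}, the function $\varphi=\eta(u-(u)_U)$ satisfies $|D\varphi-\eta Du|\le c\,m\chi_U$. It is admissible by Lemmas~\ref{lem:max} and~\ref{lem:test}. Testing with it and using \eqref{monotone}, we find
\[
\int_{B_{2r}}\eta\Psi(x,Du)\,dx
\le c\int_U\frac{\Psi(x,Du)}{|Du|}\,m\,dx
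+c\int_{B_{2r}}\frac{\Psi(x,F)}{|F|}\big(\eta|Du|+m\big)\,dx .
\]
Apply \eqref{young}, absorb the small multiple of $\int\eta\Psi(x,Du)\,dx$, and bound $\int_{B_{2r}}\Psi(x,m)\,dx$ by Lemma~\ref{lem:max}. The result is
\[
\int_B\Psi(x,Du)\,dx\le c\int_{2^{j+1}B\setminus2^jB}\Psi(x,Du)\,dx+c\int_{2^NB}\Psi_1(x,F)\,dx .
\]
The $N$ annuli are disjoint, so averaging over $j$ proves the lemma.
\end{proof}

The next lemma is the main step. It is essential that $K$ and $c$ do not depend on $\ve$.

\begin{lemma}\label{lem:comp}
There are $K,c\ge1$, depending only on $\data$, with the following property. For every $\ve\in(0,1)$ there is $\delta\equiv\delta(\data,\ve)\in(0,1)$ such that, if $B\Subset\Omega$ is a ball and
\begin{equation}\label{hyp}
\fint_B\Psi(x,Du)\,dx\le\lambda,\qquad
\fint_B\Psi_1(x,F)\,dx\le\delta\lambda,\qquad
\lambda|B|\le\delta,
\end{equation}
then
\[
\int_{\frac12B\cap\{\Psi(x,Du)>K\lambda\}}\Psi(x,Du)\,dx\le c\,\ve\lambda|B| .
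\]
\end{lemma}

\begin{proof}
Let $\rho$ be the radius of $B$, and put $d(x)=\dist(x,\partial B)$. Since $\Psi_1\ge1$, the second condition in \eqref{hyp} forces $\lambda\ge1$.

\step{Step 1: The frozen problem.}
Let $y$ minimize $b$ on $\overline B$, and put $\Phi=\Psi(y,\cdot)$. By \eqref{minb} we have $\int_B\Phi(|Du|)\,dx\le c\lambda|B|$, and then $u\in W^{1,\Phi}(B)$ by \eqref{riesz} and \eqref{orlicz-max}. The theory of monotone operators in the reflexive space $W_0^{1,\Phi}(B)$ provides a weak solution of
\[
\dv\A(y,Dv)=0\quad\text{in }B,\qquad w:=u-v\in W_0^{1,\Phi}(B).
\]
Testing with $w$ and using \eqref{monotone} and \eqref{young}, we get
\begin{equation}\label{v-energy}
\int_B\Phi(|Dv|)\,dx\le c\int_B\Phi(|Du|)\,dx\le c\lambda|B| .
\end{equation}
Put $m_u=M(|Du|\chi_B)$, $m_v=M(|Dv|\chi_B)$ and $m=m_u+m_v$. By \eqref{hardy},
\begin{equation}\label{dominate}
|Du|+|Dv|\le m\quad\text{and}\quad|w|\le c\,d\,m\qquad\text{a.e.\ in }B .
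\end{equation}
We also have
\begin{equation}\label{mv}
\Phi(m_v(x))\le c\lambda\,\big(\rho/d(x)\big)^n\qquad\text{for }x\in B .
\end{equation}
Indeed, for the averages over $B_r(x)$ with $r\le d(x)/2$, this follows from \eqref{v-energy} and Lemma~\ref{lem:lip} applied in $B_{d(x)}(x)$. For $r>d(x)/2$, it follows from \eqref{v-energy} and Jensen's inequality.

\step{Step 2: The error of freezing away from the boundary.}
Let
\[
\tau:=\tfrac12e^{-1/\ve},\qquad S:=\{x\in B:d(x)\ge\tau\rho\}.
\]
By \eqref{mv}, \eqref{lower} and \eqref{hyp}, we have $\rho^n[1+G(m_v)]\le c\tau^{-n}\lambda|B|\le c\tau^{-n}\delta$ on $S$. Fix $\delta\le\ve^{s+1}$ so small that $\omega(c\tau^{-n}\delta)\le\ve$. Then \eqref{osc} and \eqref{lower} give, a.e.\ on $S$,
\begin{gather}
|\A(x,Dv)-\A(y,Dv)|\le\ve\frac{G(|Dv|)}{|Dv|}\le\ve\frac{G(m)}{m},\label{freeze}\\
\Psi(x,m_v)\le\Phi(m_v)+G(m_v)\le c\,[\Phi(m_v)+1].\label{psi-v}
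\end{gather}
We integrate \eqref{psi-v} using \eqref{orlicz-max} and \eqref{v-energy}, and treat $m_u$ by Lemma~\ref{lem:max}. This yields
\begin{equation}\label{m-energy}
\int_S\Psi_1(x,m)\,dx\le c\lambda|B| .
\end{equation}

\step{Step 3: Testing with a logarithmic cut-off.}
The function
\[
\eta:=\min\Big\{1,\ \ve\log_+\frac{d}{\tau\rho}\Big\}
\]
is Lipschitz, vanishes outside $S$, equals $1$ on $\frac12B$, and satisfies $|D\eta|\le\ve/d$. Let $\varphi=\eta w$. By \eqref{dominate},
\[
|w||D\eta|\le c\,\ve\,m\chi_S,\qquad|D\varphi|\le c\,m\chi_S .
\]
Thus $\varphi$ is admissible in \eqref{eq}, by \eqref{m-energy} and Lemma~\ref{lem:test}. It is admissible in the equation for $v$ because $\varphi\in W_0^{1,\Phi}(B)$. Set
\[
J:=\langle\A(x,Du)-\A(x,Dv),Du-Dv\rangle\ge0 .
\]
Subtracting the two equations, we obtain
\begin{align*}
\int_B\eta J\,dx
&=\int_S\langle\A(y,Dv)-\A(x,Dv),D\varphi\rangle\,dx\\
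&\quad-\int_Sw\,\langle\A(x,Du)-\A(x,Dv),D\eta\rangle\,dx
+\int_S\langle\B(x,F),D\varphi\rangle\,dx .
\end{align*}
In absolute value, the first integrand is at most $c\,\ve G(m)$ by \eqref{freeze}. The second is at most $c\,\ve\Psi(x,m)$, since $|\A(x,z)|\le L\Psi(x,m)/m$ for $|z|\le m$. The third is at most $c\,\ve\Psi(x,m)+c\,\ve^{-s}\Psi(x,F)$ by \eqref{young}. Hence, by \eqref{lower}, \eqref{m-energy} and \eqref{hyp},
\begin{equation}\label{J}
\int_{\frac12B}J\,dx\le c\,(\ve+\ve^{-s}\delta)\lambda|B|\le c\,\ve\lambda|B| .
\end{equation}
On $\frac12B$ we have $\Psi(x,Dv)\le c\lambda$ by \eqref{psi-v} and \eqref{mv}. So, by \eqref{monotone} and \eqref{young},
\[
J\ge c^{-1}\Psi(x,Du)-c\,\Psi(x,Dv)\ge c_0^{-1}\Psi(x,Du)-c_0\lambda\qquad\text{a.e.\ in }\tfrac12B,
\]
with $c_0\equiv c_0(\data)\ge1$. Take $K=2c_0^2$. Then $\Psi(x,Du)\le2c_0J$ on the part of $\frac12B$ where $\Psi(x,Du)>K\lambda$, and \eqref{J} completes the proof.
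\end{proof}

\section{Proof of Theorem~\ref{thm:main}: exit time and integration}\label{sec:proof}

\noindent Fix $B_R=B_R(x_0)\subset\Omega$. We may assume that the right-hand side of \eqref{main-est} is finite. On $B_R$ define
\[
f:=\Psi(\cdot,Du),\qquad d(x):=R-|x-x_0|,\qquad\zeta:=(d/R)^n,\qquad h:=\zeta f,
\]
and on $\R^n$ define $g:=\Psi_1(\cdot,F)\chi_{B_R}$.

The number $\ve\in(0,1)$ will be chosen in Step~3. Let $K$ and $\delta$ be given by Lemma~\ref{lem:comp}, and $c_*$ by Lemma~\ref{lem:energy}. Let $N\ge4$ be the least integer with $2\cdot10^nc_*E/N\le\delta$, and put
\[
\sigma:=\min\Big\{\delta,\frac1{2c_*}\Big\},\qquad
\sigma_1:=2^{-n(N+1)}\sigma,\qquad
\lambda_0:=2^{nN}\fint_{B_R}f\,dx .
\]

\step{Step 1: Exit time and covering.}
Let $\lambda>\lambda_0$, and let $x\in B_R$ be a Lebesgue point of $f$ with $h(x)>\lambda$. The continuous function $\rho\mapsto\zeta(x)(f)_{B_\rho(x)}$ exceeds $\lambda$ for small $\rho$. For $2^{-N}d(x)\le\rho\le d(x)$, it is at most $(d(x)/\rho)^n(f)_{B_R}\le\lambda_0$. Hence there is a largest $\rho\le d(x)$ at which it equals $\lambda$, and this radius is smaller than $2^{-N}d(x)$.

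Vitali's covering lemma selects from these balls a countable disjoint family $B_i=B_{\rho_i}(x_i)$ such that the balls $5B_i$ cover $\{h>\lambda\}$ up to a null set. With $\lambda_i:=\lambda/\zeta(x_i)\ge\lambda$, we have
\begin{equation}\label{exit}
\fint_{B_i}f\,dx=\lambda_i,\qquad\fint_{10B_i}f\,dx\le\lambda_i,\qquad10B_i\subset2^NB_i\Subset B_R .
\end{equation}
Since $5\rho_i\le d(x_i)/2$, we also have
\begin{equation}\label{weight}
2^{-n}\zeta(x_i)\le\zeta\le2^n\zeta(x_i)\qquad\text{on }5B_i .
\end{equation}

\step{Step 2: A level set estimate.}
Put $k:=2^{n+1}K$. Suppose first that
\begin{equation}\label{good}
\int_{2^NB_i}g\,dx\le\sigma\lambda_i|B_i| .
\end{equation}
Then Lemma~\ref{lem:energy} gives $\lambda_i|B_i|\le c_*E/N+\frac12\lambda_i|B_i|$, so $\lambda_i|10B_i|\le\delta$ by the choice of $N$. Together with \eqref{exit} and \eqref{good}, this verifies \eqref{hyp} for the ball $10B_i$ and the level $\lambda_i$. By \eqref{weight} and Lemma~\ref{lem:comp},
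\[
\int_{5B_i\cap\{h>k\lambda\}}h\,dx
\le2^n\zeta(x_i)\int_{5B_i\cap\{f>K\lambda_i\}}f\,dx\le c\,\ve\lambda|B_i| .
\]
Moreover, \eqref{exit} and \eqref{weight} give
\[
\lambda|B_i|\le2^n\int_{B_i}h\,dx\le2^n\int_{B_i\cap\{h>\lambda/k\}}h\,dx+\tfrac12\lambda|B_i| .
\]
Therefore
\[
\int_{5B_i\cap\{h>k\lambda\}}h\,dx\le c\,\ve\int_{B_i\cap\{h>\lambda/k\}}h\,dx .
\]

Suppose next that \eqref{good} fails. For $x\in B_i$, the ball $B_{2^{N+1}\rho_i}(x)$ contains $2^NB_i$, so $B_i\subset\{Mg>\sigma_1\lambda\}$. In this case we use only the bound $\int_{5B_i}h\,dx\le20^n\lambda|B_i|$, which follows from \eqref{exit} and \eqref{weight}.

Since the $B_i$ are disjoint, summing over $i$ gives, for all $\lambda>\lambda_0$,
\begin{equation}\label{level}
\int_{\{h>k\lambda\}}h\,dx\le c_1\ve\int_{\{h>\lambda/k\}}h\,dx+20^n\lambda\,\big|\{Mg>\sigma_1\lambda\}\big| .
\end{equation}
Here $k$ and $c_1\ge1$ depend only on $\data$.

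\step{Step 3: Conclusion.}
For $T>\lambda_0$, let
\[
I_T:=\int_{B_R}h\,\Theta'(\min\{h,T\})\,dx ,
\]
which is finite because $h\in L^1(B_R)$. Since $\Theta'(0)=0$, Fubini's theorem gives, for $t>0$,
\[
\int_0^T\Theta''(\lambda)\int_{\{h>t\lambda\}}h\,dx\,d\lambda=\int_{B_R}h\,\Theta'(\min\{h/t,T\})\,dx .
\]
By \eqref{doubling}, this is at least $k^{-s(\Theta)}I_T$ for $t=k$, and at most $k^{s(\Theta)}I_T$ for $t=1/k$.

Multiply \eqref{level} by $\Theta''(\lambda)$ and integrate over $(\lambda_0,T)$. On $(0,\lambda_0)$, bound the left-hand side of \eqref{level} by $\int_{B_R}h\,dx\le\lambda_0|B_R|$. As $\lambda\Theta''(\lambda)\le s(\Theta)\Theta'(\lambda)$, we arrive at
\[
k^{-s(\Theta)}I_T\le\lambda_0\Theta'(\lambda_0)|B_R|+c_1\ve k^{s(\Theta)}I_T
+20^ns(\Theta)\int_{\R^n}\Theta(Mg/\sigma_1)\,dx .
\]
Choose $\ve:=\big(2c_1k^{2s(\Theta)}\big)^{-1}$. This fixes $\delta$, $N$ and $\sigma_1$ in terms of $\data$ and $s(\Theta)$. We absorb $I_T$, let $T\to\infty$, and use \eqref{doubling} and \eqref{orlicz-max} to obtain
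\[
\int_{B_R}\Theta(h)\,dx\le c\,|B_R|\,\Theta\Big(\fint_{B_R}f\,dx\Big)+c\int_{B_R}\Theta(g)\,dx,
\]
with $c\equiv c(\data,s(\Theta))$. Finally, $f\le2^nh$ on $B_{R/2}$, and $\Theta(g)\le c\,\Theta(\Psi(x,F))+c\,\Theta(1)$ on $B_R$. This proves \eqref{main-est}. The implication \eqref{CZ} follows by covering each compact subset of $\Omega$ with finitely many balls $B_{R/2}$ such that $B_R\Subset\Omega$. \qed

\end{document}
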